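\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Fully Quantum Pretty Good Measurement with Near-Optimal Query Complexity via Two-Sided Resolvent Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pretty Good Measurement (PGM) of an ill-conditioned ensemble can be regularized by discarding the eigenvalues of the ensemble operator below a threshold $\tau$. A recent circuit realization of this measurement obtains the required spectral data classically. We remove that step and determine the query complexity of the measurement up to logarithmic factors. Given a unitary that prepares any purification of a $K$-class ensemble with unknown priors, our algorithm implements the smoothly thresholded PGM within diamond-norm error $\eps$. It uses $\tO(\sqrt K/\tau)$ queries in expectation, with polylogarithmic dependence on $1/\eps$, and $\tO(\sqrt K/(\tau\eps))$ queries in the worst case. The best earlier bound that depends only on these parameters is $\tO(K^{3/2}\tau^{-3/2}\eps^{-2})$. We prove that $\Omega(\sqrt K/\tau)$ expected queries are necessary whenever $K\le 2^{1/\tau}$. The main tool is an encoding of the Kraus operators as corners of inverses of block-triangular matrices. It also implements the Petz recovery map of a channel with environment dimension $D$ from block-encodings with $\tO(D/(\tau\eps^2))$ queries, and we show that this is optimal in all three parameters up to logarithmic factors.
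\end{abstract}

\section{Introduction}

Quantum state discrimination underlies decoding, hypothesis testing and measurement-based classification. The Pretty Good Measurement (PGM) \cite{HW} is a standard choice for this task because it has a closed form and near-optimal performance \cite{BK}, and it has been used directly as a multi-class classifier \cite{Giuntini}. Its definition contains the inverse square root of the ensemble operator. Small eigenvalues of that operator make the measurement difficult to implement.

Behera \textit{et al.} \cite{Behera} handle these eigenvalues with a pseudoinverse thresholded at $\tau$, and realize the resulting PGM through block-encodings and amplitude amplification. Their circuit is built from a classical eigendecomposition, and they leave a fully quantum realization to future work. For ensembles whose nonzero eigenvalues are at least $\tau$, Gily\'en \textit{et al.} \cite{GLMQW} had given a quantum algorithm, as a special case of their algorithm for the Petz recovery map. With $K$ classes and error $\eps$ it uses $\tO(K^{3/2}\tau^{-3/2}\eps^{-2})$ queries in general. Polar-decomposition methods \cite{QR,UNWT,ZX} are faster when the purifying register is small, but their cost grows with its dimension. Recent work also treats PGMs of group orbits \cite{West} and Petz recovery from forward uses of an unknown channel \cite{LC}, which are different access models.

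In this work we give a fully quantum algorithm whose query cost does not depend on any dimension other than $K$, together with a matching lower bound. Our contributions are the following.
\begin{itemize}
\item We implement the thresholded PGM from an arbitrary purification with $\tO(\sqrt K/\tau)$ expected and $\tO(\sqrt K/(\tau\eps))$ worst-case queries (Theorem~\ref{thm:upper}). The circuit depends only on $K$, $\tau$, $\eps$ and the register sizes.
\item We prove that every algorithm needs $\Omega(K^{1/2-4\tau}/\tau)$ expected queries at constant error (Theorem~\ref{thm:lower}). This matches the upper bound for $K\le 2^{1/\tau}$.
\item In the block-encoding model of \cite{GLMQW}, we reduce the cost of the Petz map from $\tO(D^{3/2}\tau^{-3/2}\eps^{-2})$ to $\tO(D\tau^{-1}\eps^{-2})$, and prove a lower bound that matches up to logarithmic factors (Theorem~\ref{thm:petz}).
\end{itemize}

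Section~\ref{sec:bg} defines the problem and reviews the tools. Section~\ref{sec:method} constructs the circuit. Section~\ref{sec:results} proves the three theorems and discusses their scope, and Section~\ref{sec:concl} concludes. All results are analytical.

\section{Background}\label{sec:bg}

\subsection{Thresholded PGM and Access Model}

Let $\{p_x,\rho_x\}_{x\in[K]}$ be an ensemble on a register $B$, and write
\begin{equation}
A_x=p_x\rho_x,\qquad S=\sum_x A_x .
\end{equation}
We are given a unitary $U$ with
\begin{equation}
U\ket0=\ket\psi=\sum_x\sqrt{p_x}\ket x_X\ket{\psi_x}_{BR},
\end{equation}
where $\ket{\psi_x}$ purifies $\rho_x$. Every purification of the state $\sigma_{XB}=\sum_x\ket x\bra x\otimes A_x$ has this form. A \emph{query} is one use of $U$ or $U^\dagger$, possibly controlled. The states and priors are unknown, and the dimension $d_R$ of $R$ is arbitrary.

A circuit with finitely many queries depends continuously on $U$, whereas a hard threshold is discontinuous. We therefore fix a smooth step $\varphi$ that equals $0$ on $(-\infty,\frac12]$ and $\pi/2$ on $[1,\infty)$. In between, $\varphi'(z)$ is proportional to $\exp[-1/((z-\frac12)(1-z))]$. For $\tau>0$ put
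\begin{gather}
\chi_\tau(\lambda)=\sin\varphi(\lambda/\tau),\qquad \bar\chi_\tau(\lambda)=\cos\varphi(\lambda/\tau),\\
f_\tau(\lambda)=\chi_\tau(\lambda)/\sqrt\lambda ,
\end{gather}
with $f_\tau=0$ for $\lambda\le\tau/2$. Thus $0\le f_\tau\le\sqrt{2/\tau}$. For $\tau\in(0,1]$ the \emph{thresholded PGM} is the POVM
\begin{equation}\label{eq:pgm}
M_x=f_\tau(S)A_xf_\tau(S),\qquad M_\perp=\bar\chi_\tau(S)^2 .
\end{equation}
If $S$ has no eigenvalue in $(\tau/2,\tau)$, this is exactly the measurement of \cite{Behera}, completed by the projector onto the discarded subspace. If all nonzero eigenvalues are at least $\tau$, it is the exact pseudoinverse PGM.

The \emph{error} of an implementation is half its diamond-norm distance from the ideal channel. The notation $\tO$ hides powers of $\log(K/(\tau\eps))$, with $K$ replaced by $D$ in Section~\ref{sec:petz}.

\subsection{Closest Earlier Algorithms}

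The algorithm of \cite{GLMQW} encodes $S^{-1/2}$ and $\sigma_{XB}^{1/2}$ separately, multiplies them, and amplifies the product. The circuit of \cite{Behera} has the same structure. For a general Petz map with reference state $\sigma$ and environment dimension $D$, the query count is
\begin{equation}\label{eq:old}
\tO\Big(\sqrt{D/\tau}\,\big(1/\tau+\kappa\big)\Big),\quad
\kappa=\min\Big\{\kappa_\sigma,\frac{D}{\tau\eps^2}\Big\}.
\end{equation}
Here $1/\kappa_\sigma$ is a known lower bound on the nonzero eigenvalues of $\sigma$, and the PGM corresponds to $D=K$.

The polar route \cite{QR,UNWT,ZX} uses the purification directly. In our setting, one contracts $\bra\psi$ with the input and with half of a maximally entangled state of two copies of $XR$. The resulting operator has singular values $\sqrt{\lambda/(Kd_R)}$, where $\lambda$ runs over the eigenvalues of $S$, and its polar factor realizes the PGM. This takes $\tO(\sqrt{Kd_R/\tau})$ queries. A similar dependence on the purifying register appears in \cite{QPSVT}. It is costly in classification, where $R$ naturally indexes the training set.

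\subsection{Block-Encoding and Spectral Transformation}

We say that an operator $Z$ \emph{has cost $T$} if there is a normalization $\alpha=\tO(1)$, $\alpha\ge\|Z\|$, with the following property. For every $\delta\in(0,\frac12)$, some circuit with $\tO(T)\,\mathrm{polylog}(1/\delta)$ queries contains $Z/\alpha$ as a block, up to error $\delta$ in operator norm. All costs below are polynomial in $K/(\tau\eps)$.

For $a\in(0,1]$, call $g:\mathbb R\to\mathbb R$ \emph{$a$-regular} if
\begin{equation}
\sup|g^{(k)}|\le C^{k+1}(k!)^2a^{-k}\qquad(k\ge0)
\end{equation}
for an absolute constant $C$. The function $\varphi$ belongs to the Gevrey class of order two \cite{Rodino}, so $\chi_\tau$ and $\bar\chi_\tau$ are $\tau$-regular. By the Leibniz rule and Cauchy's estimates, $a$-regularity is preserved under multiplication by another $a$-regular function. It is also preserved under multiplication by a function that is analytic and $O(1)$ on discs of radius $\Omega(a)$ around the support. In particular, $\sqrt\tau f_\tau$ is $\tau$-regular.

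The next lemma collects standard consequences of quantum singular value transformation (QSVT) \cite{GSLW}.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(a)] Operators of cost $T$ are closed under adjoints, taking blocks, products of $O(1)$ factors, and linear combinations or block matrices with $\tO(1)$ terms and coefficients of size $\tO(1)$.
\item[(b)] Let $Z$ have cost $T$ and let $g$ be $a$-regular. If $Z$ is Hermitian, then $g(Z)$ has cost $T/a$. If $g$ is odd, then the singular value transform $g(Z)$ has cost $T/a$ for any $Z$, with normalization one if $|g|\le1$.
\item[(c)] Let $Z$ have cost $T$. If $Z$ is square with singular values at least $\mu\in(0,1]$, then $\mu Z^{-1}$ has cost $T/\mu$. If $\frac14\le Z\le4$, then $Z^{\pm1/2}$ has cost $T$. If $Z^\dagger Z\ge\frac14$, then the isometry $Z(Z^\dagger Z)^{-1/2}$ has cost $T$ with normalization one.
\end{enumerate}
\end{lemma}

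\begin{proof}
Part (a) is the usual arithmetic of block-encodings \cite{GSLW}.

For (b), Jackson's theorem \cite{Cheney} gives, for $n\ge2k$, a polynomial of degree $n$ that approximates $z\mapsto g(\alpha z)$ on $[-1,1]$ within
\[
(\pi\alpha/n)^k\sup|g^{(k)}|\le C\big(\pi C\alpha k^2/(an)\big)^k .
\]
Take $k=\lceil\log_2(C/\delta)\rceil$ and $n=O(\alpha k^2/a)$. QSVT implements the even and odd parts of the polynomial with $O(n)$ uses of the encoding. An error $\delta'$ in the encoding changes each part by $O(n\sqrt{\delta'})$ \cite{GSLW}, so $\delta'=(\delta/n)^2$ suffices.

For (c), apply (b) to $Z^\dagger$ with the odd extension of $\mu\chi_\mu(z)/z$, to $Z$ with $\chi_{1/4}(z)\bar\chi_8(z)z^{\pm1/2}$, and to $Z$ with the odd extension of $\chi_{1/2}$, respectively.
\end{proof}

We nest these rules only to a constant depth, so all hidden exponents are absolute constants. An encoding of an isometry with normalization one and error $\delta$ implements its channel with error $O(\sqrt\delta)$.

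\section{Methodology}\label{sec:method}

\subsection{Overall Framework}

In \eqref{eq:old}, the cost of amplification multiplies the costs of the two matrix functions. We avoid this in three steps. First, we use the inequality $A_x\le S$ to encode products of resolvents of $A_x$ and $S$ at their natural normalization. Second, we write $A_x$ as an exact sum of squares of such resolvents, one for each dyadic scale, which gives Kraus operators for \eqref{eq:pgm}. Third, we arrange the fine scales into stages, where stage $j$ costs a factor $2^j$ more than the coarse scales and is reached with probability $O(2^{-j})$.

From now on, $\theta$ denotes the power of two in $(\tau/8,\tau/4]$. By adding empty classes we may assume that $K$ is a power of two.

\subsection{Two-Sided Resolvent Encoding}

Define
\begin{equation}
r_\tau(\lambda)=\sum_{s\in\{\theta,2\theta,\dots,1\}}\frac{\sqrt s}{\lambda+s},\qquad
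v_\tau=\frac{\bar\chi_2\,f_\tau}{r_\tau},
\end{equation}
with $v_\tau=0$ for $\lambda\le\tau/2$. Then
\begin{equation}\label{eq:rv}
f_\tau=r_\tau v_\tau\quad\text{on }[0,1].
\end{equation}

The function $v_\tau$ is $\tau$-regular. To see this, let $z\in\mathbb C$ lie within $\tau/4$ of $[\tau/2,2]$. Then $|\arg(z+s)|\le\pi/4$ for every $s$ in the sum, and some $s$ satisfies $|z|/4\le s\le|z|$. For that $s$,
\[
|r_\tau(z)|\ge\mathrm{Re}\,r_\tau(z)\ge\frac{\sqrt s}{\sqrt2(|z|+s)}\ge\frac1{6\sqrt{|z|}} .
\]
Hence $1/(\sqrt z\,r_\tau(z))$ is analytic and bounded by $6$ on these discs, as required.

\begin{lemma}\label{lem:res}
Let $u\in(0,1]$ and $D\ge1$. Let $\Lambda\ge0$ and $t\ge u$ be operators on one space, let $0\le S\le1$ act on a second space, and let $\iota$ map the second space to the first. Suppose that all four operators have cost $T$ and that
\begin{equation}\label{eq:dom}
D\,\iota^\dagger\Lambda\iota\le S .
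\end{equation}
Then $Y=\sqrt{Du}\,(\Lambda+t)^{-1}\Lambda\,\iota\,f_\tau(S)$ has cost
\begin{equation}
T\cdot\max\Big\{\frac1u,\ \frac1\tau,\ \sqrt{\frac{D}{u\tau}}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in\{\theta,2\theta,\dots,1\}$ and set
\[
\mu=\min\{u,s,\sqrt{us/D}\},\quad a=\frac\mu u,\quad b=\frac\mu s,\quad\gamma=\sqrt{abD}.
\]
Since $a,b,\gamma\le1$, the matrix
\begin{equation}
N=\begin{bmatrix}a(\Lambda+t)&\gamma\Lambda\iota\\0&b(S+s)\end{bmatrix}
\end{equation}
has cost $T$. For a vector $w=(\xi,\zeta)$, the Cauchy--Schwarz inequality and \eqref{eq:dom} give
\[
\gamma|\langle\xi,\Lambda\iota\zeta\rangle|
\le\sqrt{a\langle\xi,\Lambda\xi\rangle\,b\langle\zeta,S\zeta\rangle}
\le a\langle\xi,\Lambda\xi\rangle+b\langle\zeta,S\zeta\rangle .
\]
As $at\ge\mu$ and $bs=\mu$, it follows that $\mathrm{Re}\langle w,Nw\rangle\ge\mu\|w\|^2$. All singular values of $N$ are therefore at least $\mu$, and $\mu N^{-1}$ has cost $T/\mu$. Because $\mu\gamma/(ab)=\sqrt{Dus}$, its upper right block is $-Y_s$, where
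\[
Y_s=\sqrt{Du}\,(\Lambda+t)^{-1}\Lambda\,\iota\,\frac{\sqrt s}{S+s}.
\]
By \eqref{eq:rv}, $Y=(\sum_sY_s)\,v_\tau(S)$. The sum has $\tO(1)$ terms, every $s$ exceeds $\tau/8$, and $v_\tau(S)$ has cost $T/\tau$.
\end{proof}

Off-diagonal blocks of augmented matrices, rebalanced shifted inverses and two-sided preconditioning have been used for other problems in quantum linear algebra \cite{WL,DS}. The point of Lemma~\ref{lem:res} is that \eqref{eq:dom} lets the factor $\sqrt D$ be placed inside the matrix being inverted.

\subsection{Label Amplification with Unknown Priors}

On $XB$, define the commuting operators
\begin{gather}
A=\sum_x\ket x\bra x\otimes A_x,\qquad p=\sum_xp_x\ket x\bra x\otimes I,\\
A^{(c)}=cA(1+cp)^{-1}.
\end{gather}

\begin{lemma}\label{lem:amp}
The operators $A$, $p$ and $S$ have cost $1$. For $1\le c\le K$, the operators $A^{(c)}$ and $(1+cp)^{-1}$ have cost $\sqrt c$.
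\end{lemma}

\begin{proof}
Prepare $\ket\psi$ on fresh registers $X'B'R$, and flag the event that $X'=X$. This encodes
\[
Z:\ket x\mapsto\sqrt{p_x}\,\ket x\ket x\ket{\psi_x}
\]
with one query. Let $\mathsf F$ swap $B$ and $B'$. Then $Z^\dagger Z=p$, $Z^\dagger\mathsf FZ=A$ and $\bra\psi\mathsf F\ket\psi=S$.

The odd function $g(z)=\sqrt c\,z/\sqrt{1+cz^2}$ is analytic and bounded by $1$ on the strip $|\mathrm{Im}\,z|\le1/(2\sqrt c)$, so it is $c^{-1/2}$-regular. Its singular value transform is $g(Z)\ket x=g(\sqrt{p_x})\ket x\ket x\ket{\psi_x}$. Hence $g(Z)^\dagger\mathsf Fg(Z)=A^{(c)}$ and $1-g(Z)^\dagger g(Z)=(1+cp)^{-1}$.
\end{proof}

\subsection{Kraus Operators at the Coarse Scales}

For a positive function $t$ of $p$, let $h(t)=tA(A+t)^{-1}$, and let $h_x(t)$ be its block with label $x$. We have $0\le h(t)\le t$ and
\begin{equation}\label{eq:tele}
h(t)-h(t')=(t-t')A^2(A+t)^{-1}(A+t')^{-1}.
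\end{equation}
Put $q=p+1/K$, whose values $q_x=p_x+1/K$ sum to $2$. For $j\ge0$ define $t_j=2^{-j}\theta q$ and
\begin{equation}
E_{j,x}=M_x-f_\tau(S)h_x(t_j)f_\tau(S),\qquad E_{j,\perp}=M_\perp .
\end{equation}
These operators satisfy $0\le E_{j,x}\le M_x$. Below, $P_x$ projects an outcome register onto the value $x\in[K]\cup\{\perp\}$.

\begin{lemma}\label{lem:bulk}
There is an operator $G_0$ of cost $\sqrt K/\tau$ such that $G_0^\dagger P_xG_0=E_{0,x}$ for all $x\in[K]\cup\{\perp\}$.
\end{lemma}

\begin{proof}
Let $\iota=\ket+_X\otimes I_B$, where $\ket+$ is the uniform superposition of labels. Then $K\iota^\dagger A\iota=S$. For $u\in\{1,\frac12,\dots,\theta/K\}$ set
\begin{gather*}
t(u)=u+\theta p,\qquad y_u=A(A+t(u))^{-1},\\
Y_u=\sqrt{Ku}\;y_u\,\iota\,f_\tau(S).
\end{gather*}
We first show that every $Y_u$ has cost $\sqrt K/\tau$. For $u\ge\theta$, apply Lemma~\ref{lem:res} with $\Lambda=A$, $t=t(u)$, $D=K$ and $T=1$.

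For $u=\theta/c$ with $1<c\le K$, we have
\begin{equation}\label{eq:rescale}
A+t(u)=\frac{1+cp}{c}\,\big(A^{(c)}+\theta\big).
\end{equation}
Thus $y_u=A^{(c)}(A^{(c)}+\theta)^{-1}$. Moreover,
\[
\frac Kc\,\iota^\dagger A^{(c)}\iota=\sum_x\frac{A_x}{1+cp_x}\le S .
\]
Apply Lemma~\ref{lem:res} with $\Lambda=A^{(c)}$, $D=K/c$, $T=\sqrt c$, and both $t$ and its lower bound equal to $\theta$. Since $D\theta=Ku$, it yields $Y_u$ at cost $\sqrt c\cdot\sqrt{K/c}/\tau$.

Next, set $F_1=(A+t(1))^{-1}$ and $F_u=1+u(A+t(u))^{-1}$ for $u<1$. These operators have spectrum in $[\frac13,2]$. For $u\ge\theta$ they have cost $1/\theta$ by Lemma~\ref{lem:calc}(c). For $u=\theta/c$, equation \eqref{eq:rescale} gives
\[
F_u=1+(1+cp)^{-1}\theta(A^{(c)}+\theta)^{-1},
\]
which has cost $\sqrt c/\theta$. So every $F_u^{-1/2}$ has cost $\sqrt K/\tau$.

Directly for $u=1$, and by \eqref{eq:tele} for $u<1$,
\[
u\,y_u^2F_u^{-1}=\begin{cases}A-h(t(1)),&u=1,\\ h(t(2u))-h(t(u)),&u<1.\end{cases}
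\]
The sum over $u$ telescopes to $A-h(t_0)$, because $t(\theta/K)=t_0$. Let $G_0$ be the block column formed by all $F_u^{-1/2}Y_u$, with $X$ as the outcome register, and one further block $\bar\chi_\tau(S)$ with outcome $\perp$.
\end{proof}

\subsection{Kraus Operators at the Fine Scales}

Let $H_j=I-\sum_xE_{j,x}$, where the sum includes $\perp$. Then
\begin{equation}\label{eq:tail}
0\le H_j=\sum_{x\in[K]}f_\tau(S)h_x(t_j)f_\tau(S)\le\frac2\tau\,2^{1-j}\theta\le2^{-j}.
\end{equation}

\begin{lemma}\label{lem:tail}
For $1\le j\le\lceil\log_2(3/\eps)\rceil$, the operator $2^jH_j$ has cost $2^j\sqrt K/\tau$. There is also an operator $G_j$ of this cost such that $G_j^\dagger P_xG_j=2^j(E_{j,x}-E_{j-1,x})$ for all $x$.
\end{lemma}

\begin{proof}
Since $A^{(K)}=Aq^{-1}$, the operator
\[
z_j=A(A+t_j)^{-1}=1-2^{-j}\theta\big(A^{(K)}+2^{-j}\theta\big)^{-1}
\]
has cost $2^j\sqrt K/\tau$. One controlled query prepares
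\[
\ket\omega=\frac{\ket0\ket\psi+\ket1\ket+\ket0}{\sqrt2}=\sum_x\sqrt{q_x/2}\,\ket x_X\ket{\omega_x},
\]
where the $\ket{\omega_x}$ are unit vectors on auxiliary registers. Hence $L=\sqrt{2\theta}\,\ket\omega\otimes f_\tau(S)$ has cost $1/\tau$.

From $h(t_j)=t_jz_j$ we get $2^jH_j=L^\dagger z_jL$. By \eqref{eq:tele},
\[
h(t_{j-1})-h(t_j)=t_jz_j^2(2-z_j)^{-1}.
\]
So $G_j=(2-z_j)^{-1/2}z_jL$ has the required properties.
\end{proof}

\subsection{Sequential Measurement Circuit}

Running all scales at once would incur the cost of the finest one on every run. Instead, each stage keeps part of the identity in reserve, so that the next stage remains well conditioned. This device is in the spirit of Bernoulli factories \cite{KO}. Define
\begin{equation}
\widetilde M_{j,x}=(1-2^{-j})E_{j,x},\qquad Q_j=1+(2^j-1)H_j .
\end{equation}
Then $\widetilde M_{0,x}=0$ and $Q_0=1$. By \eqref{eq:tail},
\begin{equation}\label{eq:rem}
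I-\sum_x\widetilde M_{j,x}=2^{-j}Q_j,\qquad1\le Q_j\le2 .
\end{equation}

For $j\ge1$, let $W_j$ be $1/\sqrt2$ times the block column with blocks
\begin{equation}
2^{-i/2}G_i\ \ (0\le i<j),\qquad\sqrt{1-2^{-j}}\,G_j,\qquad Q_j^{1/2}.
\end{equation}
The last block is labeled ``continue'', and the others keep their outcome registers. By Lemmas~\ref{lem:bulk} and~\ref{lem:tail},
\begin{align}
W_j^\dagger P_xW_j&=\tfrac12\big[E_{j-1,x}+(2^j-1)(E_{j,x}-E_{j-1,x})\big]\nonumber\\
&=2^{j-1}\big(\widetilde M_{j,x}-\widetilde M_{j-1,x}\big).\label{eq:incr}
\end{align}
Summing over $x$, adding the last block and using \eqref{eq:rem} gives $W_j^\dagger W_j=Q_{j-1}$. By Lemma~\ref{lem:calc}(c), the isometry
\begin{equation}
V_j=W_jQ_{j-1}^{-1/2}
\end{equation}
has cost $2^j\sqrt K/\tau$ with normalization one. Algorithm~\ref{alg} applies these isometries in order.

\begin{algorithm}[t]
\DontPrintSemicolon
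\KwIn{Oracle $U$; parameters $K,\tau,\eps$; a state on $B$}
\KwOut{An outcome in $[K]\cup\{\perp\}$}
$J\leftarrow\lceil\log_2(3/\eps)\rceil$\;
\For{$j=1,\dots,J$}{
Apply $V_j$ with error at most $2^{-J}/J$\;
Measure whether the block is ``continue''\;
If it is not, measure the outcome register and \Return its value\;
}
\Return $\perp$\;
\caption{Fully Quantum Thresholded PGM}\label{alg}
\end{algorithm}

\section{Theoretical Results}\label{sec:results}

\subsection{Correctness and Query Cost}

\begin{theorem}\label{thm:upper}
Let $K\ge2$, $\tau\in(0,1]$ and $\eps\in(0,\frac12)$. For every ensemble and every $U$, Algorithm~\ref{alg} implements \eqref{eq:pgm} with error at most $\eps$. On every input it makes $\tO(\sqrt K/\tau)$ queries in expectation, and it never makes more than $\tO(\sqrt K/(\tau\eps))$ queries.
\end{theorem}

\begin{proof}
Suppose first that all $V_j$ are exact. The ``continue'' branch of stage $j$ applies $2^{-1/2}Q_j^{1/2}Q_{j-1}^{-1/2}$. The first $j$ such branches therefore compose to $2^{-j/2}Q_j^{1/2}$. By \eqref{eq:incr}, stopping at stage $j$ with outcome $x$ has the POVM element
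\[
2^{1-j}W_j^\dagger P_xW_j=\widetilde M_{j,x}-\widetilde M_{j-1,x}.
\]
The loop thus produces $x$ with POVM element $\widetilde M_{J,x}$, and the last line is reached with POVM element $2^{-J}Q_J$.

The differences $M_x-\widetilde M_{J,x}$ are positive and also sum to $2^{-J}Q_J$. The ideal and implemented channels consequently differ by a difference of two completely positive maps, each of diamond norm at most $2^{1-J}$. Including the $J$ implementation errors, the total error is at most $2^{1-J}+2^{-J}\le\eps$.

Stage $j$ makes $\tO(2^j\sqrt K/\tau)$ queries, which gives the worst-case bound. It is reached with probability at most $2^{2-j}+2^{-J}$. The expected bound follows from
\[
\sum_{j=1}^J(2^{2-j}+2^{-J})\,2^j\le4J+2 .\qedhere
\]
\end{proof}

If $U$ acts on $\ell$ qubits, each query is accompanied by $\tO(\ell)$ further gates. These consist of swaps, comparisons, reflections and the preparation of combination weights. All QSVT polynomials, and hence all phases, are independent of the ensemble.

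\subsection{Lower Bound under Purified Access}

\begin{theorem}\label{thm:lower}
Let $K\ge2$, and let $d\ge2$ be even with $(d+1)\tau\le1$. Suppose that an algorithm implements the PGM with error at most $1/20$ for all ensembles on $\mathbb C^{d+1}$ with $S\ge\tau$ and all $U$ with $d_R=2(d+1)$. Then, for some oracle and input, its expected number of queries is
\begin{equation}
\Omega\big(K^{1/2-2/d}\sqrt{d/\tau}\big).
\end{equation}
In particular, for $\tau\le1/6$ the problem requires $\Omega(K^{1/2-4\tau}/\tau)$ expected queries, which is $\Omega(\sqrt K/\tau)$ when $K\le2^{1/\tau}$.
\end{theorem}

\begin{proof}
We prove a bound for copies of $\sigma_{XB}$ and transfer it to queries by the method of \cite{WZ,TWZ}.

\emph{Step 1: the ensemble.} We may assume that $K=2m$, leaving one class empty if necessary. Put $r=d/2$ and write $\mathbb C^{d+1}=\mathbb C^d\oplus\mathbb C\ket*$. For $y\in[m]$, draw independent Haar-random projectors $\Pi_y^0$ of rank $r$ on $\mathbb C^d$, and let $\Pi_y^1=I_d-\Pi_y^0$. The labels are pairs $(y,b)$ with $b\in\{0,1\}$, and
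\begin{equation}
A_{y,b}=\frac\tau m\,\Pi_y^b+\frac{1-d\tau}{K}\ket*\bra* .
\end{equation}
The priors are uniform and $S=\tau I_d\oplus(1-d\tau)\ge\tau$. On $\mathbb C^d$ the PGM elements are $\Pi_y^b/m$.

Consider the following game. The player receives half of a maximally entangled state on $\mathbb C^d\otimes\mathbb C^d$ and announces a label $(y,b)$. The player wins if the other half passes the test $(\Pi_y^b)^{\mathsf T}$. A player with POVM $\{N_{y,b}\}$ wins with probability $\frac1d\sum_{y,b}\Tr(N_{y,b}\Pi_y^b)$, which equals $1$ for the PGM.

We claim that a player who holds only
\begin{equation}\label{eq:nstar}
n\le n_*=\frac{Kd}{178\,\tau}\,(40K)^{-4/d}
\end{equation}
copies of $\sigma_{XB}$ wins with probability at most $4/5$, on average over the projectors.

\emph{Step 2: typical Young diagrams.} On each copy, measure the label and test for $\ket*$. Then perform weak Schur sampling on the copies that lie in $\mathbb C^d$, separately for each label. These measurements do not change the state, and their outcomes are independent of the projectors.

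A given label receives $a$ copies of $\Pi_y^b/r$, where $a$ is binomial with parameters $n$ and $w=d\tau/K$. Its Young diagram is distributed as the RSK shape of a uniform word in $[r]^a$ \cite{OW}. The first row has the length of the longest weakly increasing subsequence, and the first column that of the longest strictly decreasing one.

Let $k=\lfloor r/2\rfloor+1>d/4$. The expected number of subsequences of length $k$ of either type is at most
\[
\binom nk w^k\binom{r+k-1}{k}r^{-k}\le\frac{(3nw/2)^k}{(k!)^2}\le\Big(\frac{178\,nw}{d^2}\Big)^k .
\]
By \eqref{eq:nstar} this is at most $1/(40K)$. Hence, with probability at least $19/20$, all $K$ diagrams have at most $r/2$ rows and at most $r/2$ columns. Condition on any such outcome.

\emph{Step 3: an operator inequality.} The remaining state is a product $\bigotimes_y\eta_y$. Fix $y$ and drop it from the notation. Up to a normalization that is independent of the projectors,
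\[
\eta=\mathsf P\big[(\Pi^0)^{\otimes a_0}\otimes(\Pi^1)^{\otimes a_1}\big],
\]
where $\mathsf P$ is the product of the two observed isotypic projectors. Append the player's input as one more tensor factor, and let $\Omega_b=\mathbb E[\eta\otimes\Pi^b]$.

The Haar twirl of an operator $Z$ on $(\mathbb C^d)^{\otimes(a_0+a_1+1)}$ equals
\[
\Gamma^{-1}\sum_\pi\Tr(Z\pi^{-1})\,\pi,\qquad\Gamma=\sum_\pi d^{\,\mathrm{cyc}(\pi)}\pi ,
\]
where $\pi$ runs over permutations of the factors \cite{CS}. The operator $\Gamma$ is positive definite and commutes with all permutations. For a tensor product of copies of $\Pi^0$ and $\Pi^1$, the trace equals $r^{\mathrm{cyc}(\pi)}$ if $\pi$ preserves the two groups of factors, and it vanishes otherwise.

Let $J_b$ be the sum of the transpositions between the appended factor and the $a_b$ copies of $\Pi^b$. We use three standard facts \cite{Jucys,OV}.
\begin{itemize}
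\item Adding the appended factor to group $b$ multiplies that group's sum $\sum_\pi r^{\mathrm{cyc}(\pi)}\pi$ by $r+J_b$.
\item On the isotypic component of a diagram, the original sum is the product of $r+\mathrm{content}$ over its boxes, which is positive here.
\item $J_b$ commutes with $\mathsf P$, and its eigenvalues on the range of $\mathsf P$ are contents of boxes that can be added to diagram $b$.
\end{itemize}
The first two facts give
\[
\Omega_b=\nu\,\Gamma^{-1/2}\,\mathsf P(r+J_b)\mathsf P\,\Gamma^{-1/2},
\]
with the same $\nu>0$ for both values of $b$. By the third fact and Step 2, $r/2\le r+J_b\le3r/2$ on the range of $\mathsf P$. Therefore $\Omega_b\le3\Omega_{1-b}$, that is,
\begin{equation}
\mathbb E[\eta\otimes\Pi^b]\le\tfrac34(\Omega_0+\Omega_1)=\tfrac34\,\mathbb E[\eta]\otimes I .
\end{equation}

Now let $\{N_{y,b}\}$ be the player's joint POVM on the copies and the input, and let $\eta_{\rm all}=\bigotimes_y\eta_y$. By independence over $y$, the conditional winning probability is
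\[
\frac1d\sum_{y,b}\Tr\big(N_{y,b}\,\mathbb E[\eta_{\rm all}\otimes\Pi_y^b]\big)
\le\frac{3}{4d}\Tr\big(\mathbb E[\eta_{\rm all}]\otimes I\big)=\frac34 .
\]
Adding the excluded probability $1/20$ proves the claim.

\emph{Step 4: from copies to queries.} Let each $\ket{\psi_x}$ be an independent Haar-random purification of $\rho_x$ with reference $\mathbb C^{d+1}$. Add a reference qubit in state $\ket1$, so that $\ket\psi\perp\ket0$. With $\ket\phi=(\ket0-\ket\psi)/\sqrt2$, the reflection $U=I-2\ket\phi\bra\phi$ is a valid oracle.

Suppose that the algorithm always makes at most $T$ queries in expectation. Aborting it when it exceeds $20T$ queries leaves a winning probability of at least $9/10$. Density matrix exponentiation simulates a controlled $U$ with error $\delta$ from $O(1/\delta)$ copies of $\ket\phi$ \cite{LMR,Kimmel}. So $n=O(T^2)$ copies of $\ket\phi$ suffice to win with probability $17/20$.

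It remains to prepare $\mathbb E[\ket\phi\bra\phi^{\otimes n}]$ from $n$ copies of $\sigma_{XB}$. Expand $\ket\phi^{\otimes n}$ according to the numbers $n_x$ of factors with label $x$. The random phases of the $\ket{\psi_x}$ remove all coherence between different counts. The counts are multinomial, with probability $1/(2K)$ for each label. Given the counts, the state is a fixed isometry applied to $\bigotimes_x\ket{\psi_x}^{\otimes n_x}$.

The random purification channel \cite[Lemma~2.11]{TWZ} maps $\rho_x^{\otimes n_x}$ exactly to $\mathbb E[\ket{\psi_x}\bra{\psi_x}^{\otimes n_x}]$. We therefore discard each copy of $\sigma_{XB}$ with probability $1/2$, measure the remaining labels, apply this channel for each label, and apply the isometry.

Since $17/20>4/5$, we must have $n>n_*$, and so $T=\Omega(\sqrt{n_*})$. For the last assertion take the largest admissible $d$. It satisfies $d>1/\tau-3\ge1/(2\tau)$.
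\end{proof}

\subsection{Pretty Good Instrument and Petz Recovery}\label{sec:petz}

The circuits of \cite{Behera,GLMQW} also produce a post-measurement state, and they use the ensemble only through block-encodings. We now treat this task for a general channel.

Let $\mathcal N$ have a Stinespring isometry $V$ with output registers $E$ and $B$, where $\dim E=D$. Let $\sigma$ be a state and $S=\mathcal N(\sigma)$. As in \cite{GLMQW}, a query is now a use of a block-encoding of $\sigma$, of a block-encoding of $S$, or of a unitary extension of $V$. Inverses and controls are allowed, and the encodings are exact with normalization one. The thresholded Petz map is
\begin{equation}\label{eq:petz}
\omega\mapsto\sigma^{1/2}\mathcal N^\dagger\big(f_\tau(S)\,\omega f_\tau(S)\big)\sigma^{1/2},
\end{equation}
completed by an outcome $\perp$ with POVM element $\bar\chi_\tau(S)^2$. For $\mathcal N=\Tr_X$ and $\sigma=\sigma_{XB}$ it is the pretty good instrument, with $D=K$.

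\begin{theorem}\label{thm:petz}
Let $\kappa$ be as in \eqref{eq:old}. The map \eqref{eq:petz} can be implemented with error $\eps$ using
\begin{equation}\label{eq:new}
\tO\Big(\frac1\tau+\kappa+\sqrt{\frac{D\kappa}{\tau}}\Big)\le\tO\Big(\frac{D}{\tau\eps^2}\Big)
\end{equation}
queries in the worst case. Conversely, let $D\ge2$, $\tau\le1/4$, and let $\eps$ be below an absolute constant. Without a promise on $\kappa_\sigma$, every algorithm needs
\begin{equation}
\Omega\Big(\frac{D}{\tau\eps^2\log(1/\eps)}\Big)
\end{equation}
queries in the worst case, even for the pretty good instrument with $S\ge\tau$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\ket\Phi_{EE'}$ be maximally entangled, and let $\iota=V^\dagger(\ket\Phi\otimes I_B)$. This contraction has cost $1$, and
\[
D\,\iota^\dagger\sigma\iota=\Tr_E(V\sigma V^\dagger)=S .
\]
The block column $\mathcal V$ with blocks $\sqrt D\sigma^{1/2}\iota f_\tau(S)$ and $\bar\chi_\tau(S)$ is therefore an isometry. Tracing out $E'$ in its first block gives \eqref{eq:petz}.

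Put $\tau'=\max\{1/\kappa_\sigma,\ \eps^2\tau/(32D)\}$. Let $W$ be obtained from $\mathcal V$ by replacing $\sigma^{1/2}$ with $\sigma f_{\tau'}(\sigma)$. If $\tau'=1/\kappa_\sigma$, then $W=\mathcal V$. Otherwise
\[
\|W-\mathcal V\|\le\sqrt{D\tau'}\,\sqrt{2/\tau}=\eps/4 .
\]
By \eqref{eq:rv} with threshold $\tau'$, the first block of $W$ is
\[
v_{\tau'}(\sigma)\sum_u\sqrt{Du}\,(\sigma+u)^{-1}\sigma\,\iota\,f_\tau(S),
\]
where $u$ runs over the powers of two in $(\tau'/8,1]$. Since $1/\tau'=O(\kappa)$, Lemmas~\ref{lem:calc} and~\ref{lem:res} show that $W$ has the cost in \eqref{eq:new}.

The singular values of $W$ lie within $\eps/4$ of $1$, so its polar isometry is within $\eps/2$ of $\mathcal V$. We implement that isometry with error $\eps/2$ by Lemma~\ref{lem:calc}(c).

\emph{Lower bound.} Assume that $D$ is even, leaving one class empty if necessary, and let $d=2\lfloor1/(2\tau)\rfloor$. For $z\in[0,1]$ define, on $\mathbb C^2\otimes\mathbb C^{d/2}$,
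\[
A_x(z)=\frac1{Dd}\begin{cases}\mathrm{diag}(z,1)\otimes I,&x\le D/2,\\ \mathrm{diag}(2-z,1)\otimes I,&x>D/2.\end{cases}
\]
Then $S=I/d\ge\tau$ for all $z$, so only the encoding of $\sigma=\sigma_{XB}(z)$ depends on $z$. Choose it to be the self-inverse matrix
\[
\mathcal O(z)=\begin{bmatrix}\sigma&\sqrt{1-\sigma^2}\\ \sqrt{1-\sigma^2}&-\sigma\end{bmatrix}.
\]
For complex $|z|\le1$, the entries of $\sigma$ have modulus at most $3/(Dd)<1/2$. Hence $\mathcal O(z)$ is analytic there, and $\|\mathcal O(z)-\mathcal O(0)\|\le2|z|/(Dd)$.

Give the qubit the input state $(\ket0+\ket1)/\sqrt2$. On the output, measure the product of the indicator of $x\le D/2$ and the Pauli $X$ operator of the qubit. The ideal expectation is $\sqrt z/2$. For an algorithm with $T$ queries, the actual expectation $g(z)$ is within $2\eps$ of this value. It contains at most $2T$ factors $\mathcal O(z)$, so it extends analytically with
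\[
|g(z)|\le\exp\big(4T|z|/(Dd)\big)\qquad(|z|\le1).
\]

By Bernstein's theorem on approximating $|x|$ \cite{Bernstein}, there is a constant $\beta>0$ such that every polynomial of degree $k\ge1$ differs from $\sqrt z$ by at least $\beta\sqrt\Delta/k$ somewhere on $[0,\Delta]$. Take $k=\lceil\log_2(1/\eps)\rceil$ and $\Delta=(7k\eps/\beta)^2$. For small $\eps$ we have $4\Delta\le1$.

Suppose that $T\le kDd/(32\Delta)$. Then $|g|\le2^k$ on the circle $|z|=4\Delta$. The Taylor polynomial of $g$ of degree $k$ thus approximates $g$ on $[0,\Delta]$ within $2^k\sum_{i>k}4^{-i}\le\eps$. Twice this polynomial approximates $\sqrt z$ within $6\eps<\beta\sqrt\Delta/k$, a contradiction. Hence $T>kDd/(32\Delta)$, which is the stated bound.
\end{proof}

\subsection{Discussion}

\begin{table}[t]
\centering
\caption{Query bounds for a $K$-class ensemble, up to logarithmic factors. Bounds are worst-case unless marked.}
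\label{tab}
\begin{tabular}{lll}
\hline\hline
\textbf{Result} & \textbf{Access} & \textbf{Queries}\\
\hline
\cite{Behera} & classical spectral data & --\\
\cite{GLMQW} & block-encodings & $K^{3/2}\tau^{-3/2}\eps^{-2}$\\
Polar route & purification & $\sqrt{Kd_R/\tau}$\\
\hline
Theorem~\ref{thm:upper} & purification & $\sqrt K/\tau$ (expected)\\
Theorem~\ref{thm:upper} & purification & $\sqrt K/(\tau\eps)$\\
Theorem~\ref{thm:lower} & purification & $\ge K^{1/2-4\tau}/\tau$ (expected)\\
Theorem~\ref{thm:petz} & block-encodings & $K/(\tau\eps^2)$ (tight, instrument)\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} compares the bounds. Up to logarithmic factors, the left side of \eqref{eq:new} never exceeds \eqref{eq:old}, and the expected cost in Theorem~\ref{thm:upper} is smaller than \eqref{eq:old} by a factor of at least $\tau^{-1/2}$.

The polar route remains cheaper when $d_R<1/\tau$, and Theorem~\ref{thm:lower} shows that it is near-optimal there. More precisely, let $d_*=\min\{d_R,1/\tau\}\ge6$ and $K\le2^{d_*}$. Apply Theorem~\ref{thm:lower} with the largest even $d$ such that $2(d+1)\le d_R$ and $(d+1)\tau\le1$, padding the reference if needed. Together with the two upper bounds, it shows that for ensembles with $S\ge\tau$ and every $\eps\le1/20$ the expected query complexity is
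\begin{equation}
\widetilde\Theta\Big(\sqrt{K\min\{d_R,1/\tau\}/\tau}\Big).
\end{equation}

The results have several limits. Theorem~\ref{thm:upper} returns the label but not the post-measurement state of the instrument. We do not know whether its worst-case factor $1/\eps$ is necessary, and Theorem~\ref{thm:lower} loses a factor $K^{4\tau}$, which matters when $K>2^{1/\tau}$. The lower bounds concern the PGM and the Petz map themselves, so other good discrimination strategies may be cheaper. Finally, the analysis assumes noiseless gates, and we have not optimized the logarithmic factors.

\section{Conclusion}\label{sec:concl}

We have shown that the thresholded PGM needs no classical information about the ensemble. Under arbitrary purified access, its expected query complexity is $\sqrt K/\tau$ up to logarithmic factors for all $K\le2^{1/\tau}$, even at very small error. The same resolvent encoding determines the worst-case complexity of the Petz map in the block-encoding model up to logarithmic factors. Natural next questions are the worst-case dependence of the PGM on the precision under purified access, and the regime of very many classes.

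\end{document}
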